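\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cC}{\mathcal C}

\title[Chord diagrams with a growing number of crossings]{Uniform asymptotics for chord and hyperchord diagrams with a growing number of crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of perfect matchings on a disk with $m$ chords and $k$ crossings, with relative error $O(1/m)$, uniformly over the whole range $0\le k\le\binom m2$. Pilaud and Ru\'e treated fixed $k$, and Acan and Pittel reached $k\approx\frac{2}{\pi^2}m\log m$. We deduce that the formula of Acan and Pittel holds for $k=o(m^{3/2})$ and fails at the scale $m^{3/2}$, and we obtain sharp large deviation estimates. For partitions, chord diagrams and hyperchord diagrams on $n$ vertices, we extend the asymptotic enumeration from fixed $k$ to all $k\le cn$, for a constant $c>0$.
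\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Configurations with many crossings}

Consider $n$ labeled vertices on a circle. A \emph{hyperchord} is a non-empty set of vertices, and a \emph{chord} is a hyperchord of size two. A \emph{hyperchord diagram} is a set of hyperchords, and a \emph{chord diagram} is a set of chords. When each vertex is covered exactly once, we speak of a \emph{partition} and of a \emph{perfect matching} respectively. A \emph{crossing} between two distinct hyperchords $U,V$ is a pair of chords, one contained in $U$ and the other in $V$, whose four endpoints alternate around the circle. If $\cC$ is one of these four families, $\cC(n,k)$ denotes its set of configurations with $n$ vertices and $k$ crossings. We write $M(m,k)$ for the number of perfect matchings with $m$ chords and $k$ crossings.

The crossing-free case is classical~\cite{FN99}. V.~Pilaud and J.~Ru\'e~\cite{PR} proved that, for each \emph{fixed}~$k$, all four families satisfy $|\cC(n,k)|\sim\Lambda\,n^{k-3/2}\rho^{-n}$. To our knowledge, growing values of $k$ have been reached only for matchings. For these, J.~Touchard~\cite{Tou} and J.~Riordan~\cite{Rio} expressed $M(m,k)$ as an alternating sum, and two asymptotic results were derived from it.
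\begin{enumerate}
\item P.~Flajolet and M.~Noy~\cite{FN00} proved that the number of crossings of a random matching is asymptotically normal, with mean $\sim m^2/6$ and variance $\sim m^3/45$.
\item H.~Acan and B.~Pittel~\cite{AP} proved that $M(m,k)$ is asymptotic to
\begin{equation}\label{eq:AP}
\widetilde M(m,k):=\Cat_m\binom{m+k-1}{k}\prod_{j\ge1}(1-q^j)^3,\qquad q:=\frac{k}{m+k},
\end{equation}
as long as $k\le\frac{2}{\pi^2}m\big(\log m-\frac32\log\log m-\omega(1)\big)$. Here $\Cat_m$ is the Catalan number. They describe the extension to $k=\Theta(m\log m)$ as a hard open problem.
\end{enumerate}
The obstacle is cancellation: for $k\gg m$, the alternating sum is much smaller than its terms.

\subsection{Perfect matchings with any number of crossings}

Our main result removes all restrictions on $k$. For $\lambda\in\mathbb R$, let $\theta\in[0,\frac\pi2)\cup i\,(0,\infty)$ be the solution of $\theta\tan\theta=\lambda$, and set
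\[
Y:=\theta\cot\theta,\qquad W:=\frac{2\theta}{\sin2\theta}=\lambda+Y,\qquad f(\lambda):=-\frac{\log W+Y}{2}.
\]
Both $Y$ and $W$ are positive. Throughout the paper, removable singularities are filled in by continuity. We set $N:=2m+1$, $K:=\binom m2$, and
\[
F(t):=m\log\frac{t}{1-e^{-t}}+Nf\Big(\frac{Nt}{4}\Big),\qquad
\eta(t):=\begin{cases}\prod_{j\ge1}\big(1-e^{-4\pi^2j/t}\big)^3&\text{if }t>0,\\ 1&\text{if }t\le0.\end{cases}
\]

\begin{theorem}\label{thm:main}
The following holds for all large $m$, with absolute implied constants.
\begin{enumerate}[(i)]
\item If $0\le k\le m$, then $M(m,k)=\widetilde M(m,k)\,(1+O(1/m))$.
\item If $m\le k\le K-m$, then the equation
\[
k=-F'(t)=\frac{m}{e^t-1}+\frac{1-NY}{2t},\qquad\text{where }\lambda=\frac{Nt}4,
\]
has a unique solution $t\in(-1,1)$, and
\[
M(m,k)=\eta(t)\,\sqrt{\frac{2Y}{\pi(1+W)F''(t)}}\;\Big(\frac{Nt}{1-e^{-t}}\Big)^{m}\,\frac{e^{(k+1/8)t}}{(We^Y)^{N/2}}\;\big(1+O(1/m)\big).
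\]
\item If $k=K-\ell$ with $0\le\ell<m$, then $M(m,k)=\binom{m+\ell-1}{\ell}$.
\end{enumerate}
\end{theorem}

The substance is in (ii). Part (i) adds an error term to the result of~\cite{AP}, and (iii) is immediate from the Touchard--Riordan formula. The first consequence answers the question of Acan and Pittel.

\begin{corollary}\label{cor:AP}
There is $\varepsilon>0$ such that, uniformly for $0\le k\le\varepsilon m^2$,
\[
M(m,k)=\widetilde M(m,k)\,\exp\bigg(-\frac{\pi^2(\pi^2-8)}{8}\,\frac{k^2}{m^3}+O\Big(\frac1m+\frac{k}{m^2}+\frac{k^3}{m^5}\Big)\bigg).
\]
In this range, $M(m,k)\sim\widetilde M(m,k)$ if and only if $k=o(m^{3/2})$.
\end{corollary}

The second consequence is a sharp large deviation estimate. Around $\alpha=1/6$, where $\theta=0$, it is a local version of the limit law of~\cite{FN00}. We set $D:=\big(\frac{\sin\theta}{\theta}\big)^2+\frac{\tan\theta}{\theta}-2$.

\begin{corollary}\label{cor:dense}
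Assume that $\alpha:=k/m^2$ stays in a compact subset of $(0,\frac12)$, and define $\theta$ by $\alpha=\frac{1-\theta\cot\theta}{2\theta\tan\theta}$. Then
\[
\frac{M(m,k)}{(2m-1)!!}=\frac{2\,|\sin\theta|^2\,e^{\theta\tan\theta}}{\sqrt{\pi D\,m^3}}\,\Big(\frac{\sin2\theta}{2\theta}\,e^{2-2\theta\cot\theta}\Big)^m\big(1+O(1/m)\big).
\]
\end{corollary}

\subsection{The other families}

For the remaining families we know no analogue of the Touchard--Riordan formula. We can nevertheless reach a linear number of crossings.

\begin{theorem}\label{thm:families}
For each of the four families $\cC$, there are $c>0$ and real analytic functions $a,b$ on $[0,c]$, with $a(0)=0$ and $b(\kappa)=\beta\kappa^2+O(\kappa^3)$, such that
\[
|\cC(n,k)|=|\cC(n,0)|\,\frac{(\gamma n)^k}{k!}\,\exp\big(n\,b(k/n)+a(k/n)+O(1/n)\big)
\]
uniformly for $0\le k\le cn$, with $n$ even for matchings. The constants $\gamma$ and $\beta$ are as in Table~\ref{table}.
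\end{theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
family&$\gamma$&$\beta$\\\hline
matchings&$1/2$&$1$\\
partitions&$1/32$&$405/4$\\
chord diagrams&$2\sqrt2-2$&$(6-3\sqrt2)/4$\\
hyperchord diagrams&$\simeq0.871$&$>0.18$
\end{tabular}
\medskip
\caption{The constants of Theorem~\ref{thm:families}.}\label{table}
\end{table}

Two remarks compare this statement with~\cite{PR}.
\begin{enumerate}[(i)]
\item For fixed $k$, it reads $|\cC(n,k)|\sim|\cC(n,0)|\,(\gamma n)^k/k!$. Since $\beta>0$, this estimate holds in the range $k\le cn$, for $c$ small enough, exactly when $k=o(\sqrt n)$.
\item The resulting constant $\Lambda$ agrees with Table~1 in the arXiv version of~\cite{PR} for matchings, but differs from it for the other families. As a check, there are exactly $\binom{2n-5}{n-4}\sim\frac n{32}\Cat_n$ partitions with one crossing~\cite{Bona,PR}, in agreement with $\gamma=1/32$.
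\end{enumerate}

\subsection{Overview}

Section~\ref{sec:matchings} deals with matchings. We start from the Gaussian integral used in~\cite{FN00}, and move its contour through a complex saddle point in a way that is uniform in the weight of a crossing. Related saddle points appear in the physics literature on the double-scaled SYK model, whose moments count matchings by crossings, see~\cite{BINT,BBJM}. To isolate a single coefficient, we also need an estimate away from the positive real axis, which we obtain from Dyck paths.

Section~\ref{sec:families} proves Theorem~\ref{thm:families}. It uses the cores of~\cite{PR}, and replaces their finiteness by an exponential bound. Section~\ref{sec:limits} says what remains open, and Appendix~\ref{app} records the form of Laplace's method that we use.

The letters $c,C,\delta$ denote positive constants which may change from line to line.

\section{Perfect matchings}\label{sec:matchings}

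Let $M_m(z):=\sum_kM(m,k)z^k$. The Touchard--Riordan formula~\cite{Tou,Rio} states that
\begin{equation}\label{eq:TR}
(1-z)^mM_m(z)=\sum_{j=-m}^m(-1)^j\binom{2m}{m+j}z^{\binom j2}
=\Cat_m\sum_{j=0}^m(-1)^j(2j+1)\,z^{\binom{j+1}2}\prod_{i=1}^j\frac{m+1-i}{m+1+i}.
\end{equation}
We also need Jacobi's identity
\begin{equation}\label{eq:Jacobi}
\sum_{j\ge0}(-1)^j(2j+1)q^{\binom{j+1}2}=\prod_{j\ge1}(1-q^j)^3\qquad(|q|<1).
\end{equation}
Finally, recall the classical encoding by Dyck paths, see~\cite{Fla}. Reading the vertices in order, we go up when a chord opens and down when a chord closes. If $h$ chords are open, the $h$ choices for the one to be closed create $0,1,\dots,h-1$ crossings respectively. With $[h]_z:=1+z+\dots+z^{h-1}$, this gives
\begin{equation}\label{eq:Dyck}
M_m(z)=\sum_{\text{Dyck paths}}\ \prod_{i=1}^m[h_i]_z,
\end{equation}
where $h_i\le m-i+1$ is the starting height of the $i$th down step.

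\subsection{The two ends of the range}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i) and (iii)]
Let $k\le m$. Set $q_i:=\frac{k-i}{m+k-1-i}$ for $i<k$, and $q_i:=0$ for $i\ge k$. Extracting the coefficient of $z^k$ from~\eqref{eq:TR} gives
\[
\frac{M(m,k)}{\Cat_m\binom{m+k-1}k}=\sum_{j\ge0}(-1)^j(2j+1)\prod_{i=1}^j\frac{m+1-i}{m+1+i}\prod_{0\le i<J}q_i,\qquad J:=\binom{j+1}2.
\]
The first product lies in $[0,1]$ and equals $1+O(j^2/m)$. Since $q,q_i\in[0,\frac23]$ and $q_i-q=O\big(\frac{i+1}m\big)$, the second one equals $q^J+O\big(J^2(2/3)^J/m\big)$. By~\eqref{eq:Jacobi}, the sum is $\prod_j(1-q^j)^3+O(1/m)$. This product is bounded below because $q\le\frac12$, which proves (i).

The two largest exponents in~\eqref{eq:TR} are $K+m$ and $K$. Hence $(1-z)^mz^KM_m(1/z)=1+O(z^m)$, which proves (iii).
\end{proof}

\subsection{The saddle point}

We first study the function $f$. Note that $\theta^2=\lambda Y$ and $YW=\theta^2/\sin^2\theta$. Since $d\lambda/d(\theta^2)=(1+W)/(2Y)>0$, the functions $\theta^2,Y,W,f$ are analytic in $\lambda$ along the real line. Differentiation gives
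\begin{equation}\label{eq:f}
f'=\frac{Y-1}{2\lambda},\qquad f''=\frac1{2\lambda^2}\Big(1-\frac{2YW}{1+W}\Big)=\frac{YWD}{2\lambda^2(1+W)}.
\end{equation}
These functions also extend to large $\lambda$ in two sectors. For $|\arg\lambda|\le\pi/4$, inverting $\frac{\cot\theta}\theta=\frac1\lambda$ at $\theta=\frac\pi2$ gives
\begin{equation}\label{eq:plus}
\theta=\frac\pi2\Big(1-\frac1\lambda+O(\lambda^{-2})\Big),\qquad Y=\frac{\pi^2}{4\lambda}\big(1+O(\lambda^{-1})\big).
\end{equation}
For $|\arg(-\lambda)|\le\pi/4$, we write $\theta=iu$. The map $u\mapsto-\lambda\coth u$ is a contraction of the unit disk centered at $-\lambda$, and its fixed point satisfies
\begin{equation}\label{eq:minus}
u=-\lambda+o(1),\qquad Y=u+o(1),\qquad W=O\big(|\lambda|e^{2\re\lambda}\big).
\end{equation}
In both sectors $YW/(1+W)\to0$, so that $\lambda^2f''\to\frac12$.

For real $\lambda_0$, we write $Y_0,W_0$ for the values of $Y,W$ at $\lambda_0$. By~\eqref{eq:plus}, \eqref{eq:minus} and compactness, there is $\delta>0$, independent of $\lambda_0$, such that all our functions are analytic on the disk
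\begin{equation}\label{eq:disk}
|\lambda-\lambda_0|\le\delta(1+|\lambda_0|),
\end{equation}
and satisfy there
\begin{equation}\label{eq:ondisk}
|Y-Y_0|\le Y_0/2,\qquad|f''|\le C(1+|\lambda_0|)^{-2}.
\end{equation}

From now on $\lambda=Nt/4$. Given $t_0\in[-1,1]$, we set $\lambda_0:=Nt_0/4$ and
\[
r:=|t_0|+1/m.
\]
Then $1+|\lambda_0|\asymp mr$, and the condition $|t-t_0|\le\delta r$ implies~\eqref{eq:disk}.

\begin{lemma}\label{lem:F}
For large $m$ and $t_0\in[-1,1]$, we have $F''(t_0)\ge cm/r^2$, and $|F''(t)|\le Cm/r^2$ for $|t-t_0|\le\delta r$. Moreover $-F'(1)<m$ and $-F'(-1)>K-m$.
\end{lemma}

\begin{proof}
We claim that $D>0$ for $\lambda\ne0$. This is Wilker's inequality~\cite{Wil} together with its hyperbolic analogue, and we recall a proof. For $0<\theta<\frac\pi2$, the derivative of $\sin\theta\,(\cos\theta)^{-1/3}$ is $\frac23(\cos\theta)^{2/3}+\frac13(\cos\theta)^{-4/3}>1$, so that $(\sin\theta/\theta)^3>\cos\theta$. The same computation applies to $\sinh$ and $\cosh$. Thus the first two terms of $D$ are positive with product larger than~$1$, which proves the claim. As $D\sim8\theta^4/45$ at $0$, we get $f''>0$ on the whole real line.

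Now $F''(t)=m\,p(t)+N^3f''(\lambda)/16$, where $p(t):=\frac1{4\sinh^2(t/2)}-\frac1{t^2}$ is bounded for $|t|\le2$, and is at least $-\frac1{12}$ on $[-1,1]$. The upper bound follows from~\eqref{eq:ondisk}. If $|\lambda_0|$ exceeds a large constant, then $N^3f''(\lambda_0)/16\ge m/(2t_0^2)$, and so $F''(t_0)\ge m/(3t_0^2)$. Otherwise $F''(t_0)\ge cm^3$. This proves the lower bound.

Finally, \eqref{eq:f} gives the expression for $F'$ in Theorem~\ref{thm:main}. By~\eqref{eq:plus}, \eqref{eq:minus} and $Y=W-\lambda$, we obtain $-F'(1)=\frac m{e-1}+O(1)$ and $-F'(-1)=K-\frac m{e-1}+O(1)$.
\end{proof}

\subsection{Near the positive real axis}

We now factor the exponential growth out of $M_m$.

\begin{lemma}\label{lem:integral}
For $t_0\in[-1,1]$ and complex $t$ with $|t-t_0|\le\delta r$, we have $M_m(e^{-t})=N^me^{F(t)}B(t)$, where
\[
B(t):=e^{t/8}\,Y\sqrt{\frac{2N}\pi}\int_0^\infty v\,g(v)^N\,dv\qquad\text{and}\qquad g(v):=\frac{\sin\theta v}{\sin\theta}\,e^{-Y(v^2-1)/2}.
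\]
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian variable. As in~\cite{FN00}, we substitute $e^{-t\binom j2}=e^{t/8}\,\mathbb E\,e^{i(j-1/2)\sqrt tZ}$ in~\eqref{eq:TR}. With $S(x):=2\sin(\sqrt t\,x/2)/\sqrt t$, the binomial theorem and an integration by parts give
\[
(1-e^{-t})^mM_m(e^{-t})=e^{t/8}\,t^m\,\mathbb E\big[S(Z)^{2m}S'(Z)\big]=\frac{e^{t/8}\,t^m}N\,\mathbb E\big[Z\,S(Z)^N\big].
\]
This holds for all complex $t$. Setting $Z=\sqrt N\,y$, we get
\[
M_m(e^{-t})=e^{t/8}\Big(\frac{Nt}{1-e^{-t}}\Big)^m\sqrt{\frac{2N}\pi}\int_0^\infty y\,\Big(\frac{\sin\sqrt\lambda\,y}{\sqrt\lambda}\,e^{-y^2/2}\Big)^Ndy.
\]
By~\eqref{eq:ondisk} we have $|\arg\sqrt Y|<\pi/4$, so we may rotate the contour to the ray $y=\sqrt Y\,v$. The expression raised to the power $N$ then becomes $e^{f(\lambda)}g(v)$.
\end{proof}

The point of this contour is that the saddle point stays at $v=1$. Indeed, for every $\lambda$,
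\begin{equation}\label{eq:g}
g(1)=1,\qquad g'(1)=0,\qquad(\log g)''(v)=-Y-\frac{\theta^2}{\sin^2\theta v}.
\end{equation}
At $\lambda=\lambda_0$ we have $-(\log g)''(1)=Y_0(1+W_0)\asymp1+Y_0$.

\begin{lemma}\label{lem:g}
There are constants $\Lambda_0,\delta,c>0$ such that, for $\lambda_0\in\mathbb R$ and $\lambda$ in the disk~\eqref{eq:disk}:
\begin{enumerate}[(a)]
\item $|g(v)|\le\exp\big(-c(1+Y_0)(v-1)^2\big)$ for $0\le v\le\frac32$, and even for all $v\ge0$ if $\lambda_0\le\Lambda_0$;
\item $|g(v)|\le\exp\big(-\frac12\cos^2(v\re\theta)-cY_0v^2\big)$ for $v\ge\frac32$, if $\lambda_0>\Lambda_0$.
\end{enumerate}
Moreover, at $\lambda=\lambda_0$ the function $(\log g)/(1+Y_0)$ is analytic and uniformly bounded on a fixed disk around $v=1$.
\end{lemma}

\begin{proof}
We use the following consequence of Taylor's formula. Let $g_*$ be a smooth real function on a compact interval, with $g_*(1)=1$, $g_*'(1)=0$, $g_*''(1)<0$, and $|g_*|<1$ away from $1$. Then every complex function $g$ which is close enough to $g_*$ in $C^2$ norm, and has $g(1)=1$ and $g'(1)=0$, satisfies $|g(v)|\le e^{-c(v-1)^2}$ on that interval.

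\emph{Case $\lambda_0>\Lambda_0$, with $\Lambda_0$ large.} By~\eqref{eq:plus}, the observation applies to $g_*(v)=\sin(\pi v/2)$ on $[0,\frac32]$, which gives (a). For (b), write $\theta=\theta_1+i\theta_2$. Using $\cosh^2x\le e^{x^2}$ and $1-x\le e^{-x}$, we have
\[
|\sin\theta v|^2=\cosh^2\theta_2v-\cos^2\theta_1v\le\exp\big(\theta_2^2v^2-e^{-\theta_2^2v^2}\cos^2\theta_1v\big)\le\exp\big(2\theta_2^2v^2-\cos^2\theta_1v\big).
\]
Here $\theta_2=O(Y_0)$ and $|\sin\theta|^{-2}=1+O(Y_0^2)$ by~\eqref{eq:plus}. Since $\re Y\ge Y_0/2$ and $v^2-1\ge v^2/2$, we obtain
\[
|g(v)|^2\le\exp\big(-\cos^2\theta_1v-Y_0v^2/4+O(Y_0^2v^2)\big).
\]
This gives (b), because $Y_0$ is small.

\emph{Case $\lambda_0<-\Lambda_0$, with $\Lambda_0$ large.} Now $Y_0$ is large and $\theta=iu$. For $|v-1|\le\frac12$, Equations~\eqref{eq:minus} and~\eqref{eq:g} give $(\log g)''=-Y+o(1)$, whence (a) for these $v$. When $\lambda=\lambda_0$, this estimate also holds for complex $v$. For the other $v\ge0$, we write
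\[
g(v)=\frac{1-e^{-2uv}}{1-e^{-2u}}\,\exp\Big((u-Y)(v-1)-\frac Y2(v-1)^2\Big).
\]
The first factor has modulus at most $3$ and $u-Y=o(1)$, so (a) follows.

\emph{Case $|\lambda_0|\le\Lambda_0$.} The bound $|g(v)|\le Ce^{Cv-Y_0v^2/4}$ gives (a) for $v$ larger than a constant. At $\lambda=\lambda_0\le0$, the function $g$ is positive and strictly log-concave on $(0,\infty)$ by~\eqref{eq:g}. At $\lambda=\lambda_0>0$, the same holds on $(0,\pi/\theta)$, and replacing $v$ by $v+\pi/\theta$ multiplies $|g|$ by a factor smaller than~$1$. In both cases $|g|<1$ away from $v=1$. The observation and the compactness of $[-\Lambda_0,\Lambda_0]$ now give (a), after decreasing $\delta$.

The last assertion was seen for $\lambda_0<-\Lambda_0$. Otherwise it is clear, since $\theta$ stays in a compact set on which $\sin\theta/\theta\neq0$.
\end{proof}

\begin{proposition}\label{prop:major}
Uniformly for $t_0\in[-1,1]$,
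\[
B(t_0)=2\,e^{t_0/8}\,\eta(t_0)\sqrt{\frac{Y_0}{1+W_0}}\,\big(1+O(1/m)\big),\qquad\text{and}\qquad|B(t)|\le C\,B(t_0)\quad\text{for }|t-t_0|\le\delta r.
\]
\end{proposition}

\begin{proof}
First take $t=t_0$. If $\lambda_0\le\Lambda_0$, then Lemma~\ref{lem:g}\,(a) and Lemma~\ref{lem:Laplace}, applied with $L=N(1+Y_0)$, give
\[
\int_0^\infty v\,g(v)^Ndv=\sqrt{\frac{2\pi}{NY_0(1+W_0)}}\,\big(1+O(1/m)\big).
\]
This is the claimed estimate, since $t_0\le4\Lambda_0/N$ implies $\eta(t_0)=1+O(e^{-cm})$.

If $\lambda_0>\Lambda_0$, we fold the integral onto the first arch of the sine. Since $N$ is odd and $NY_0=4\theta^2/t_0$, the integral equals $\int_0^{\pi/\theta}H(v)g(v)^Ndv$, where
\[
H(v):=\sum_{j\ge0}(-1)^j\Big(v+\frac{j\pi}\theta\Big)\exp\Big(-\frac{4\pi\theta jv+2\pi^2j^2}{t_0}\Big).
\]
The functions $H,H',H''$ are bounded on $[0,\pi/\theta]$, uniformly for $0<t_0\le1$, and $g$ decreases to $0$ on $[\frac32,\pi/\theta]$. Hence the same two lemmas give the previous estimate, with $H(1)+O(1/m)$ as its last factor. If we replace $\theta$ by $\frac\pi2$ in $H(1)$, we obtain $\eta(t_0)$, by~\eqref{eq:Jacobi} with $q=e^{-4\pi^2/t_0}$. By~\eqref{eq:plus} we have $\theta-\frac\pi2=O(1/(mt_0))$, so this replacement costs $O\big(e^{-2\pi^2/t_0}/(mt_0^2)\big)=O(1/m)$. As $\eta$ is bounded below on $[-1,1]$, the first assertion follows.

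For the second one, it now suffices to show that $\int_0^\infty v|g(v)|^Ndv=O\big((N(1+Y_0))^{-1/2}\big)$ for complex~$t$. This is clear on the range of Lemma~\ref{lem:g}\,(a). On the range of (b), we have $Y_0\le1$ and $NY_0\ge c/t_0\ge c$, and $\re\theta$ is close to $\frac\pi2$. The contribution of this range is thus at most
\[
\sum_{j\ge1}(j+1)e^{-cj^2}\int_j^{j+1}e^{-\frac N2\cos^2(v\re\theta)}\,dv=O(N^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Away from the positive real axis}

On the rest of the circle $|z|=e^{-t_0}$, we use~\eqref{eq:Dyck} in place of the integral.

\begin{proposition}\label{prop:minor}
For each $\delta>0$ there is $c>0$ such that, for large $m$, for $t_0\in[-1,1]$ and for real~$s$ with $\delta r\le|s|\le\pi$,
\[
|M_m(e^{-t_0-is})|\le e^{-cm}\,M_m(e^{-t_0}).
\]
\end{proposition}

\begin{proof}
Choose a random matching, giving weight $e^{-t_0}$ to each crossing. We must bound the characteristic function of its number of crossings. Let $w:=e^{-|t_0|}$, let $R:=[m]_w\asymp1/r$, and let $d:=\max(2,\lceil R/400\rceil)\asymp1/r$. Call the $i$th down step \emph{high} if $h_i\ge d$. We claim that, for some constant $\varepsilon>0$, there are at least $\varepsilon m$ high steps with probability $1-O(e^{-cm})$.

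Compare a Dyck path with the one whose heights are $m,m-1,\dots,1$. This shows that its probability is at most
\[
\prod_{i=1}^m[h_i]_w\Big/\prod_{h=1}^m[h]_w.
\]
For $t_0<0$, we have used here that $[h]_{1/w}=w^{1-h}[h]_w$ and that $h_i\le m-i+1$. We distinguish two cases.
\begin{enumerate}[(i)]
\item Assume that $R>400$. Since $[h]_w\ge hR/m$, the denominator is at least $(R/e)^m$. If fewer than $m/2$ steps are high, the numerator is at most $(R/20)^m$. There are at most $4^m$ paths, so this event has probability at most $(e/5)^m$.
\item Assume that $R\le400$, so that $d=2$. The denominator is at least $(1+1/e)^{m-1}$. If fewer than $\varepsilon m$ steps are high, the numerator is at most $400^{\varepsilon m}$. Such a path has at most $2\varepsilon m$ steps which do not touch the axis, and it is determined by their positions and directions. So there are at most $\sum_{j\le2\varepsilon m}2^j\binom{2m}j$ such paths, and their total probability is exponentially small when $\varepsilon$ is small enough.
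\end{enumerate}
This proves the claim.

Conditionally on the path, the number of crossings is a sum of independent variables $X_i$, where $\mathbb P(X_i=j)$ is proportional to $e^{-t_0j}$ for $0\le j<h_i$. Consider a high step. Replacing $X_i$ by $h_i-1-X_i$ if $t_0<0$, we have $\mathbb P(X_i=j)\ge w^d/R\ge c/d$ for $0\le j<d$. The law of $X_i$ is thus a mixture in which the uniform law on $\{0,\dots,d-1\}$ has weight $c$. Since $d\ge2$ and $d|s|$ is bounded below, the characteristic function of this uniform law has modulus $\big|\frac{\sin(ds/2)}{d\sin(s/2)}\big|\le1-c$. Hence $|\mathbb E\,e^{isX_i}|\le1-c$ for each high step, and the claim completes the proof.
\end{proof}

\subsection{Extracting the coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
By Lemma~\ref{lem:F}, there is a unique $t_0\in(-1,1)$ with $F'(t_0)=-k$. Cauchy's formula reads
\[
M(m,k)=\frac1{2\pi}\int_{-\pi}^\pi M_m(e^{-t_0-is})\,e^{k(t_0+is)}\,ds.
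\]
For $s=rx$ with $|x|$ small, the integrand equals $N^me^{F(t_0)+kt_0}B(t_0)\cdot A(x)\,e^{m\psi(x)}$, where
\[
A(x):=\frac{B(t_0+irx)}{B(t_0)},\qquad\psi(x):=\frac{F(t_0+irx)-F(t_0)+ikrx}m.
\]
By Lemma~\ref{lem:F} and Proposition~\ref{prop:major}, both functions are analytic and uniformly bounded on a fixed disk, with $\psi(0)=\psi'(0)=0$ and $\psi''(0)=-r^2F''(t_0)/m\le-c$. We apply Lemma~\ref{lem:Laplace} for $|s|\le\delta'r$, and Proposition~\ref{prop:minor} elsewhere. Since $F''(t_0)=O(m^3)$, we obtain
\[
M(m,k)=\frac{N^me^{F(t_0)+kt_0}B(t_0)}{\sqrt{2\pi F''(t_0)}}\,\big(1+O(1/m)+O(m^{3/2}e^{-cm})\big).
\]
It remains to insert the value of $B(t_0)$ given by Proposition~\ref{prop:major}.
\end{proof}

\subsection{The sparse and the dense regimes}

In this section, $t$ is the solution of $F'(t)=-k$, that is, the minimizer of $F(t)+kt$ on $(-1,1)$.

\begin{proof}[Proof of Corollary~\ref{cor:AP}]
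By Theorem~\ref{thm:main}\,(i), we can assume that $k\ge m$. Let $t_1:=\log(1+m/k)$. Then $q=e^{-t_1}$ and $1/t_1=k/m+O(1)$, and $mt_1$ is large when $\varepsilon$ is small. For $|s-t_1|\le t_1/3$, we write $N^me^{F(s)+ks}=4^me^{F_0(s)+F_1(s)}$, where
\[
F_0(s):=ks-m\log(1-e^{-s}),\qquad F_1(s):=N\big(f(\lambda)+\tfrac12\log\lambda\big)-\tfrac12\log\lambda,\qquad\lambda=\frac{Ns}4.
\]
The function $f+\frac12\log\lambda$ vanishes at $+\infty$ and has derivative $\theta^2/(2\lambda^2)$. By~\eqref{eq:plus}, we get the expansion
\[
F_1(s)=-\frac12\log\frac{Ns}4-\frac{\pi^2}{2s}+\frac{2\pi^2}{Ns^2}+O\Big(\frac1{m^2s^3}\Big),
\]
which can be differentiated. Thus $F_1'(s)=\frac{\pi^2}{2s^2}\big(1+O(s+\frac1{ms})\big)$ and $F_1''(s)=O(s^{-3})$. On the other hand, $F_0'(t_1)=0$ and $F_0''(t_1)=k(k+m)/m$, while $F_0''(s)\asymp m/s^2$ and $F_0'''(s)=O(m/s^3)$. It follows that $t=t_1+O(1/m)$, and that
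\begin{align*}
F_0(t)+F_1(t)&=F_0(t_1)+F_1(t_1)-\frac{F_1'(t_1)^2}{2F_0''(t_1)}+O\Big(\frac1{m^2t_1^3}\Big)\\
&=F_0(t_1)-\frac12\log\frac{mt_1}2-\frac{\pi^2}{2t_1}+\Big(\pi^2-\frac{\pi^4}8\Big)\frac{k^2}{m^3}+O\Big(\frac k{m^2}+\frac{k^3}{m^5}\Big).
\end{align*}
Up to factors $1+O(k/m^2)$, we also have $F''(t)=F_0''(t_1)$ and $B(t)=e^{t_1/8}\eta(t_1)\frac{2\pi}{mt_1}$. Hence $M(m,k)$ is the product of the exponential in the statement with
\[
\frac{4^m}{\sqrt\pi\,m^{3/2}}\cdot\frac{e^{F_0(t_1)}}{\sqrt{2\pi F_0''(t_1)}}\cdot\Big(\frac{2\pi}{t_1}\Big)^{3/2}e^{\frac{t_1}8-\frac{\pi^2}{2t_1}}\,\eta(t_1).
\]
By Stirling's formula, the first two factors are $\Cat_m$ and $\binom{m+k-1}k$, up to $1+O(1/m)$. The rest equals $\prod_j(1-q^j)^3$, by the modular transformation of Dedekind's eta function. This proves the estimate. Finally, if $k^2/m^3$ is bounded below, $\varepsilon$ is small and $m$ is large, then the error term is at most half of the main term. This proves the last assertion.
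\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
The function $-f'$ decreases from $\frac12$ to $0$ along the real line. Let $\lambda$ be the solution of $-f'(\lambda)=\alpha$, which corresponds to the value of $\theta$ in the statement. For bounded $\mu$ and $s=4\mu/N$, we have
\[
F(s)+ks=N\big(f(\mu)+\alpha\mu\big)+(1-2\alpha)\mu+O(1/m),
\]
and this expansion can be differentiated in $\mu$. Therefore $Nt/4=\lambda+O(1/m)$. Evaluating all functions at $\lambda$ and using $2\alpha\lambda=1-Y$, we get, up to factors $1+O(1/m)$,
\[
e^{F(t)+kt}=e^{-N/2}\Big(\frac{e^{2-2Y}}W\Big)^{N/2}e^{W-1},\qquad F''(t)=\frac{m^3f''}2,\qquad(2m-1)!!=\sqrt2\,N^me^{-N/2}.
\]
By Theorem~\ref{thm:main}\,(ii), and with the same precision,
\[
\frac{M(m,k)}{(2m-1)!!}=e^{\lambda}\sqrt{\frac{2Y}{\pi W(1+W)f''\,m^3}}\,\Big(\frac{e^{2-2Y}}W\Big)^m.
\]
We conclude using~\eqref{eq:f} and $\lambda/W=\sin^2\theta$.
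\end{proof}

\section{Partitions, chord diagrams and hyperchord diagrams}\label{sec:families}

For matchings, Theorem~\ref{thm:families} follows from Theorem~\ref{thm:main}\,(i). Indeed, with $x=k/m=2k/n$, Stirling's formula gives
\[
\binom{m+k-1}k=\frac{m^k}{k!}\exp\Big(m\big((1+x)\log(1+x)-x\big)-\tfrac12\log(1+x)+O(1/m)\Big).
\]
For the other families, we show that the generating function satisfies a Lagrangian equation which depends analytically on the weight $z$ of a crossing.

\subsection{Counting cores}

Following~\cite{PR}, a \emph{$k$-core} is a hyperchord diagram with $k$ crossings and no isolated vertex, all of whose hyperchords take part in a crossing. This includes the cores of partitions and of chord diagrams.

\begin{lemma}\label{lem:cores}
For $k\ge1$, there are at most $C^k$ different $k$-cores, and each has at most $4k$ vertices.
\end{lemma}

\begin{proof}
Suppose that $ac\subseteq U$ crosses $bd\subseteq V$, and let $e\in U$. Then either $e\in\{a,b,c,d\}$, or one of $ea,ec$ crosses $bd$. So each vertex of $U$ is one of the four endpoints of a crossing involving $U$. Consequently, a $k$-core has at most $4k$ vertices, and $\sum_U|U|\le8k$.

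Order the vertices by their labels. Say that $v$ is \emph{inner} in $U$ if $v\in U$ and $\min U<v<\max U$, and let $d_v$ be the number of hyperchords in which $v$ is inner. Let $U\ne V$ be two of them, and let $a<v<c$ and $b<v<d$ be the neighbors of $v$ in $U$ and in $V$ respectively. If $b<a$, then $bv$ crosses $ac$, and the other cases with $(a,c)\ne(b,d)$ are symmetric. If $(a,c)=(b,d)$, then $U$ or $V$ has a fourth vertex~$e$, and the diagonals of the quadrilateral on $\{a,v,c,e\}$ form a crossing between $U$ and $V$. In all cases, $v$ is an endpoint of a crossing between $U$ and $V$. Hence $\sum_v\binom{d_v}2\le4k$, and so $\prod_vd_v!\le2^{4k}$.

Now replace each hyperchord by the chords joining its consecutive vertices. Then split each vertex into consecutive points, one for each incident chord, so that chords which shared an endpoint do not cross. We obtain a perfect matching with $j\le8k$ chords and at most $k$ crossings. By~\eqref{eq:Dyck}, there are at most $4^j\binom{j+k}k$ such matchings for each $j$. To recover the core, it is enough to know
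\begin{enumerate}[(i)]
\item which consecutive points come from the same vertex,
\item which points come from an inner vertex of their hyperchord, and
\item for each vertex $v$, how the $d_v$ incoming and the $d_v$ outgoing chords at these points are paired.
\end{enumerate}
This leaves at most $2^{16k}\cdot2^{16k}\cdot2^{4k}$ choices.
\end{proof}

\subsection{Generating functions}

The \emph{components} of a configuration are the connected components of its crossing graph, whose nodes are the hyperchords.

\begin{lemma}\label{lem:components}
If $X$ and $X'$ are distinct components, then no segment joining two vertices of $X$ crosses a segment joining two vertices of $X'$.
\end{lemma}

\begin{proof}
If $X$ has vertices strictly on both sides of a segment, then so does one of its hyperchords. Otherwise, the two closed sides of the segment would divide the hyperchords of $X$ into two non-empty groups with no crossing between them. Given two crossing segments as in the statement, we apply this to $X$ and then to $X'$. We obtain a hyperchord of $X$ which crosses a hyperchord of $X'$, a contradiction.
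\end{proof}

\subsubsection*{Partitions}
Let $P(x,z)$ be the generating function of partitions, where $x$ marks vertices and $z$ marks crossings. Let $\phi(x,z)-1$ be that of the partitions with exactly one component. By Lemma~\ref{lem:components}, a non-empty partition consists of the component of its first vertex, with an arbitrary partition inserted after each vertex of this component. Thus $u:=xP$ satisfies $u=x\,\phi(u,z)$. A component with two crossings is either a triangle crossed by a chord ($5$ positions) or a path of three chords ($3$ positions). Hence
\begin{equation}\label{eq:phiP}
\phi(u,z)=\frac1{1-u}+z\,u^4+z^2(5u^5+3u^6)+O(z^3).
\end{equation}

\subsubsection*{Chord and hyperchord diagrams}
Hyperchords of size one only multiply $|\cC(n,k)|$ by $2^n$, so we discard them. Let $u(x,z)$ count the diagrams with $n\ge2$ vertices and $k$ crossings, with weight $x^{n-1}z^k$. A \emph{cell} is a component with at least three vertices, and $Q(x,z)$ counts the cells with the same weights. The components which are not cells are uncrossed chords.

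By Lemma~\ref{lem:components}, the interior of the convex hull of a cell meets no uncrossed chord and no side of the hull of another cell. By the same lemma, two distinct cells could have the same hull only if it were a triangle, and there is at most one cell on three given vertices. So the convex hull of all vertices is dissected into hulls of cells and empty faces.

The \emph{base} chord $\{1,n\}$ is never crossed, and so may be freely present or absent. For a diagram without it, there are three possibilities:
\begin{enumerate}[(i)]
\item $n=2$;
\item the base is a side of a cell, whose other sides carry arbitrary diagrams;
\item the base is a side of an empty face, whose other sides (at least two) carry arbitrary diagrams, except those of the present type (iii).
\end{enumerate}
If $E$ counts the diagrams of type (iii), we get $u=2(x+Q(u,z)+E)$ and $E=\frac{(u-E)^2}{1-(u-E)}$. The second equation gives $E=u^2/(1+u)$. Therefore
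\begin{equation}\label{eq:chi}
x=\chi(u,z):=\frac u2-\frac{u^2}{1+u}-Q(u,z).
\end{equation}
Equivalently, $u=x\,\phi(u,z)$ with $\phi(u,z):=\dfrac{2(1+u)}{1-u-2(1+u)Q(u,z)/u}$.

Write $Q=\sum_kQ_k(u)z^k$. For chord diagrams, direct enumeration gives $Q_0=0$, $Q_1=u^3$ and $Q_2=5u^4+3u^5$. For hyperchord diagrams, $Q_0=u^2/(1-u)$. On four vertices $a,b,c,d$ in cyclic order, choose $i$ hyperchords among $\{ac,abc,acd\}$, $j$ among $\{bd,abd,bcd\}$ and $\ell$ among $\{abcd\}$. They form $ij+\ell(i+j)$ crossings. Since a $1$-core has four vertices, we find that $Q_1=15u^3$, and that the coefficient of $u^3$ in $Q_2$ is $24$.

\subsection{Asymptotic analysis}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
In all three cases, the series $\phi(u,0)$ has positive coefficients and a pole at its radius of convergence $R_0\le1$. Hence $\phi(u,0)/u$ has a unique critical point $\tau\in(0,R_0)$, which is a non-degenerate minimum. Fix $R\in(\tau,R_0)$. By Lemma~\ref{lem:cores}, $\phi$ is analytic for $|u|\le R$ and $|z|$ small. The critical point thus extends to an analytic function $\tau(z)$, and we set
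\[
G(z):=\log\frac{\phi(\tau(z),z)}{\tau(z)}-\log\frac{\phi(\tau,0)}{\tau}=\gamma z+\gamma_2z^2+O(z^3).
\]
We compute $\gamma>0$ and $\gamma_2$ at the end of the proof.

\emph{Extraction in $x$.} By Lagrange inversion,
\[
[x^j]\,u=\frac1{2\pi j}\int_{-\pi}^\pi\tau(z)e^{is}\bigg(\frac{\phi(\tau(z)e^{is},z)}{\tau(z)e^{is}}\bigg)^jds.
\]
The phase is stationary at $s=0$. For $z=0$, the positivity of the coefficients shows that the modulus of the integrand is maximal only at $s=0$, and that this maximum is non-degenerate. By continuity, for complex $z$ in a small disk, Lemma~\ref{lem:Laplace} applies near $s=0$ and the rest of the integral is exponentially smaller. Taking $j=n+1$ for partitions and $j=n-1$ for diagrams, we obtain on this disk
\begin{equation}\label{eq:quasi}
\sum_k\frac{|\cC(n,k)|}{|\cC(n,0)|}\,z^k=A_n(z)\,e^{nG(z)},\qquad A_n(z)=A(z)+O(1/n),
\end{equation}
where $A_n$ and $A$ are analytic, $A$ does not vanish, and $A(0)=1$.

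\emph{Extraction in $z$.} The case $k=0$ is trivial, so let $k\ge1$. For small complex $\zeta$, define
\[
\psi_\zeta(s):=\frac{G(\zeta e^{is})-G(\zeta)}{\zeta G'(\zeta)}-is,\qquad V(\zeta):=-\psi_\zeta''(0)=1+\frac{\zeta G''(\zeta)}{G'(\zeta)},
\]
and
\[
J(\zeta):=\sqrt{\frac{kV(\zeta)}{2\pi}}\int_{-\pi}^\pi\frac{A_n(\zeta e^{is})}{A_n(\zeta)}\,e^{k\psi_\zeta(s)}\,ds.
\]
These functions are analytic in $\zeta$, including at $0$. There we have $\psi_0(s)=e^{is}-1-is$ and $J(0)=\sqrt{2\pi k}\,(k/e)^k/k!\asymp1$. As before, continuity and Lemma~\ref{lem:Laplace} give $J(\zeta)=1+O(1/k)$ on a fixed disk. By the Schwarz lemma, $J(\zeta)-J(0)=O(|\zeta|/k)$.

Let $\kappa:=k/n\le c$, and choose the small $\zeta>0$ such that $\zeta G'(\zeta)=\kappa$. It is an analytic function of~$\kappa$, with $\zeta\sim\kappa/\gamma$ at $0$. Then $J(\zeta)=J(0)(1+O(1/n))$. Cauchy's formula for~\eqref{eq:quasi} on the circle $|z|=\zeta$ gives
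\[
\frac{|\cC(n,k)|}{|\cC(n,0)|}=\frac{A_n(\zeta)\,e^{nG(\zeta)}J(\zeta)}{\zeta^k\sqrt{2\pi kV(\zeta)}}=\frac{(\gamma n)^k}{k!}\,e^{nb(\kappa)+a(\kappa)+O(1/n)},
\]
where
\[
a(\kappa):=\log\frac{A(\zeta)}{\sqrt{V(\zeta)}},\qquad b(\kappa):=G(\zeta)-\kappa+\kappa\log\frac{\kappa}{\gamma\zeta}.
\]
Both functions are analytic and vanish at $0$. Since $b'(\kappa)=\log(G'(\zeta)/\gamma)$, we have $b(\kappa)=\beta\kappa^2+O(\kappa^3)$ with $\beta=\gamma_2/\gamma^2$.

\emph{The constants.} If $h_0$ has a non-degenerate critical point at $\tau$, then the nearby critical value of $h_0+zh_1+z^2h_2+\cdots$ is
\[
h_0(\tau)+z\,h_1(\tau)+z^2\Big(h_2(\tau)-\frac{h_1'(\tau)^2}{2h_0''(\tau)}\Big)+O(z^3).
\]
For partitions, $\tau=\frac12$, and by~\eqref{eq:phiP} the critical value of $\phi/u$ is $4+\frac z8+\frac{407}{1024}z^2+O(z^3)$. This gives $\gamma=\frac1{32}$ and $\gamma_2=\frac{405}{4096}$. For diagrams, we apply the formula to $\chi=u/\phi$, given by~\eqref{eq:chi}. Writing $\chi_0:=\chi(\cdot,0)$, we get
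\[
\gamma=\frac{Q_1(\tau)}{\chi_0(\tau)},\qquad\gamma_2=\frac{\gamma^2}2+\frac1{\chi_0(\tau)}\Big(Q_2(\tau)+\frac{Q_1'(\tau)^2}{2\chi_0''(\tau)}\Big).
\]
For chord diagrams, $\tau=\sqrt2-1$, $\chi_0(\tau)=\tau^2/2$ and $\chi_0''(\tau)=-1/\sqrt2$. Thus $\gamma=2\tau$ and $\gamma_2=(6-3\sqrt2)\tau^2$. For hyperchord diagrams, $\chi_0(u)=\frac u2-\frac{2u^2}{1-u^2}$, and $\tau\simeq0.121346$ solves $(1-\tau^2)^2=8\tau$. Then $\chi_0(\tau)\simeq0.030783$ and $\chi_0''(\tau)\simeq-4.3668$. Thus $\gamma\simeq0.8707$, and the bound $Q_2(\tau)\ge24\tau^3$ gives $\gamma_2>0.138$. This completes Table~\ref{table}.
\end{proof}

\section{Limits of the method}\label{sec:limits}

For matchings, Theorem~\ref{thm:main} covers every value of $k$. For the other three families we only reach $k\le cn$, for a small constant $c$ which we have not made explicit. The reason is that Lemma~\ref{lem:cores} gives the analyticity of $\phi$ only for small $|z|$. To treat all $k=O(n)$ in the same way, one would need to know that, for every $z\in(0,1)$, the function $\phi(u,z)/u$ has a critical point strictly inside its disk of convergence. We have not proved this. A superlinear number of crossings corresponds to $z\to1$, where our argument for matchings relies on the exact formula~\eqref{eq:TR}.

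\appendix

\section{Laplace's method}\label{app}

The following statement is standard, see~\cite[Appendix~B.6]{FS}. We include the argument because we rely on its uniformity.

\begin{lemma}\label{lem:Laplace}
Given $c,C,\delta>0$, the following holds for every small enough fixed $\delta'>0$. Let $\psi$ be analytic and bounded by $C$ on the disk $|s|\le\delta$, with $\psi(0)=\psi'(0)=0$ and $\re\psi''(0)\le-c$. Let $A$ be a $C^2$ function such that $A,A',A''$ are bounded by $C$ on $[-\delta',\delta']$. Then, for all $L\ge1$,
\[
\int_{-\delta'}^{\delta'}A(s)\,e^{L\psi(s)}\,ds=\sqrt{\frac{2\pi}{-L\psi''(0)}}\,\big(A(0)+O(1/L)\big),
\]
where the implied constant depends only on $c,C,\delta,\delta'$.
\end{lemma}

\begin{proof}
Write $\psi(s)=\frac12\psi''(0)s^2+T(s)$. By Cauchy's estimates, $T(s)=O(|s|^3)$ uniformly, so that $|T(s)|\le cs^2/4$ on $[-\delta',\delta']$ when $\delta'$ is small. On this interval,
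\[
A(s)e^{LT(s)}=A(0)+A'(0)s+\tfrac16A(0)L\psi'''(0)s^3+O\big((s^2+Ls^4+L^2s^6)\,e^{cLs^2/4}\big).
\]
We multiply by $e^{L\psi''(0)s^2/2}$ and integrate. The constant term gives the main term, up to an exponentially small error. The odd terms vanish, and the remainder contributes $O(L^{-3/2})$.
\end{proof}

\end{document}
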